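\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{{\operatorname{tr}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of cellularity]{A short proof that Hecke algebras
of finite type are cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck showed that the Hecke algebra of a finite Weyl group becomes cellular
when the bad primes are inverted, with a cellular basis formed by integral
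combinations of Kazhdan--Lusztig basis elements of constant $\ba$-value.
We prove this without the asymptotic ring or any substitute for it. The
basis is read off from the Wedderburn decomposition of the rational group
algebra, and one coefficient of the Schur relations controls all
denominators. For unequal parameters we need three of Lusztig's fifteen
conjectures.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A cellular basis, in the sense of Graham and Lehrer \cite{GrLe}, equips an
algebra with analogues of the Specht modules and, over any field, with a
classification of its simple modules. The model example is the
Kazhdan--Lusztig basis \cite{KaLu} of the Hecke algebra of a symmetric group.
For other Weyl groups that basis is in general not cellular, but Geck
\cite{Ge07} found that suitable linear combinations of its elements are.
Our aim is to give a short proof of his result.

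\begin{theorem}[Geck] \label{thmintro}
Let $W$ be a finite Weyl group and $k$ an integral domain in which the bad
primes for $W$ are units. Then the one-parameter Hecke algebra of $W$ over
$k$ has a cellular basis each of whose members is a $\Z$-linear combination
of Kazhdan--Lusztig basis elements $C_w$ sharing one value $\ba(w)$ of
Lusztig's $\ba$-function.
\end{theorem}

Geck also treats unequal parameters, under Lusztig's conjectures
{\bf (P1)}--{\bf (P15)} \cite[14.2]{Lu03}. We obtain this version too,
assuming only {\bf (P1)}, {\bf (P4)} and {\bf (P15)}. The first of these
serves only to identify the $\ba$-values that occur. The other two cannot be
avoided, since they follow from the conclusion (Remark~\ref{necessary}).

The proof in \cite{Ge07} rests on Lusztig's asymptotic ring $J$ and his
homomorphism from the Hecke algebra to it. It constructs invariant forms on
the representations of $J$, controls their determinants by reduction modulo
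good primes, and then checks the axioms on an explicit formula. In
\cite{Ge09}, Geck weakened the hypothesis to a variant of {\bf (P15)} and
included the non-crystallographic groups. There $J$ is replaced by a ring
built from the leading matrix coefficients of balanced representations; see
also \cite[Chap.~2]{GeJa} and \cite{Hahn}. A different approach, in
characteristic zero and through rational Cherednik algebras, is due to
Bellamy and Thiel \cite{BeTh}.

None of these constructions is needed here. We filter the Hecke algebra by
the $\ba$-function and pass to the associated graded bimodule. At $v=1$ this
is the sum of the spaces $E\otimes E$, where $E$ runs over the irreducible
representations of $W$. By {\bf (P15)} and Schur's Lemma, the generic Hecke
algebra acts on the first tensor factor only. Hence the tensors
$e_i\otimes e_j$ form a cellular basis over $\Q[v,v^{-1}]$. To descend from
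$\Q$, we observe that the Hecke algebra contains elements which act as matrix
units multiplied by a Schur element. Taking the lowest coefficient in $v$
shows that these matrix units preserve the Kazhdan--Lusztig lattice once the
bad primes are inverted, and this forces the lattice to have a basis of the
required form.

Several ingredients have been used before. The commuting actions of the Hecke
algebra and of $W$ go back to Lusztig's proof of the Benson--Curtis theorem
\cite{Lu81}. Treating the coefficients of the powers of $v$ as operators in
their own right is the idea behind Gyoja's $W$-graph algebra \cite{Gy}. In
\cite{Ge07}, too, the bad primes enter through Schur relations, namely those
of $J$. What we add is the direct passage from Lusztig's bimodule to an
integral cellular basis.

Section~\ref{sec2} fixes the notation and decomposes the graded bimodule. The
theorem is proved in Section~\ref{sec3}. Section~\ref{sec4}, on which the
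proof does not depend, contains an example and recovers the explicit formula
of \cite[Theorem~3.1]{Ge07}.

\section{Kazhdan--Lusztig theory and the graded bimodule} \label{sec2}

Our sources for the background are \cite{GePf} and \cite{Lu03}. Let $(W,S)$
be a finite Weyl group with length function $l$. Let $L\colon W\to\Z$ be a
weight function, so that $L$ is additive on products whose lengths add, and
suppose that $L(s)\geq0$ for $s\in S$. The one-parameter case is $L=l$.

Put $A=\Z[v,v^{-1}]$ and $K=\Q(v)$. The Hecke algebra $\cH$ has an $A$-basis
$\{T_w\mid w\in W\}$, with $T_wT_{w'}=T_{ww'}$ when lengths add and
$(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$ for $s\in S$. Setting $v=1$ gives $\Z[W]$.
We write $*$ for the $A$-linear anti-involution $T_w\mapsto T_{w^{-1}}$.
For a ring homomorphism $A\to k$ we put $\cH_k=k\otimes_A\cH$.

\subsection{Irreducible representations} \label{sub21}
Let $E^\lambda$ ($\lambda\in\Lambda$) be the simple $\Q[W]$-modules, and let
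$d_\lambda=\dim E^\lambda$. They are absolutely simple \cite[6.3.8]{GePf}.
The algebra $\cH_K$ is split semisimple. Its simple modules $E_v^\lambda$
are labelled so that the character of $E_v^\lambda$, whose values on $\cH$
lie in $A$, becomes that of $E^\lambda$ at $v=1$ \cite[8.1.7, 9.3.5]{GePf}.
In particular, a matrix representation of $\cH$ over $\Q[v,v^{-1}]$ which
specialises to $E^\lambda$ affords $E_v^\lambda$.

\subsection{Schur relations and bad primes} \label{sub22}
Let $\rho^\lambda$ be any matrix representation affording $E_v^\lambda$, for
each $\lambda$, and let $\epsilon_{ij}$ denote the matrix units. The Schur
relations \cite[\S7.2]{GePf} state that
\begin{equation} \label{schur}
z_{ij}^\lambda:=\sum_{w\in W}\rho_{ji}^\lambda(T_{w^{-1}})\,T_w
\quad\text{satisfies}\quad
\rho^\mu(z_{ij}^\lambda)=
\begin{cases}\bc_\lambda\,\epsilon_{ij}&\text{if }\mu=\lambda,\\
0&\text{if }\mu\neq\lambda.\end{cases}
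\end{equation}
The Schur element $\bc_\lambda$ lies in $A$. Its term of lowest degree is
written $f_\lambda v^{-2\ba_\lambda}$, with integers $f_\lambda>0$ and
$\ba_\lambda\geq0$; see \cite[9.4.7]{GePf}. A prime is \emph{$L$-bad} if it
divides some $f_\lambda$. For $L=l$ these are the usual bad primes; see
\cite[Chap.~22]{Lu03} for the values of $f_\lambda$.

\subsection{The Kazhdan--Lusztig basis} \label{sub23}
We write $C_w$ for the element $c_w^\dagger$ of \cite[3.5, 5.2]{Lu03}. For
$L=l$ it agrees with the element $C_w$ of \cite{KaLu} up to sign. We have
$C_w^*=C_{w^{-1}}$ and
\[ C_w=\sum_{y\leq w}(-1)^{l(y)}\,p_{y,w}(v^{-1})\,T_y,\]
where $p_{w,w}=1$ and $p_{y,w}\in v^{-1}\Z[v^{-1}]$ for $y<w$ in the Bruhat
order. Thus the $C_w$ and the $T_w$ span the same $\Z[v]$-module. Write
$C_xC_y=\sum_z h_{x,y,z}C_z$. Then $\ba(z)$ is the least integer $a\geq0$
such that $v^ah_{x,y,z}\in\Z[v]$ for all $x,y\in W$. Applying $*$ shows that
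$\ba(z)=\ba(z^{-1})$.

\subsection{Three of Lusztig's properties} \label{sub24}
We use the following statements from \cite[14.2]{Lu03}, where $v'$ is a
second indeterminate.
\begin{itemize}
\item[{\bf (P1)}] The coefficient of $T_1$ in $C_z$ lies in
$v^{\ba(z)}\Z[v]$.
\item[{\bf (P4)}] If $h_{x,y,z}\neq0$, then $\ba(z)\geq\ba(x)$ and
$\ba(z)\geq\ba(y)$.
\item[{\bf (P15)}] If $x,x',y,w\in W$ and $\ba(w)=\ba(y)$, then
\[\sum_{u\in W}h_{w,x',u}(v')\,h_{x,u,y}(v)
=\sum_{u\in W}h_{x,w,u}(v)\,h_{u,x',y}(v').\]
\end{itemize}
For $L=l$ they are theorems \cite[Chap.~15]{Lu03}. For other $L$ we assume
them.

\subsection{The graded bimodule} \label{sub25}
Let $V_\Z$ and $V$ be the $\Z$-span and the $\Q$-span of the $C_w$. Let
$V_a\subseteq V$ be the subspace spanned by those with $\ba(w)=a$. The map
$*$ preserves $V_\Z$ and each $V_a$.

By {\bf (P4)}, the $A$-span $\cH^{\geq a}$ of the $C_w$ with $\ba(w)\geq a$
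is a two-sided ideal. Using the basis $\{C_w\}$, we identify the
$\cH$-bimodule
\[\gr\cH=\bigoplus_{a\geq0}\cH^{\geq a}/\cH^{\geq a+1}\]
with $A\otimes V_\Z$, and we denote its two actions by a dot. Setting $v=1$
makes $V$ a $\Q[W]$-bimodule. The left action of $h\in\cH$ has the form
\[ h\cdot m=\sum_{n\in\Z}v^n\,h_{(n)}(m)\qquad(m\in V),\]
where the $h_{(n)}$ are endomorphisms of $V$, almost all zero. Then
\begin{equation} \label{coeff}
\text{each $h_{(n)}$ preserves $V_\Z$ and commutes with the right action of $W$.}
\end{equation}
The first assertion is clear. For the second, note that by {\bf (P4)} only
elements $u$ with $\ba(u)=\ba(w)$ contribute to the sums in {\bf (P15)}.
These sums are therefore the coefficients of $C_y$ in
$C_x\cdot(C_w\cdot C_{x'})$ and $(C_x\cdot C_w)\cdot C_{x'}$, with the right
action written in the variable $v'$. Now put $v'=1$ and compare powers
of~$v$.

\addtocounter{theorem}{5}
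\begin{proposition} \label{tensor}
There are an identification
$V=\bigoplus_{\lambda\in\Lambda}E^\lambda\otimes E^\lambda$ and, for each
$\lambda$, a basis $e_1,\ldots,e_{d_\lambda}$ of $E^\lambda$ such that:
\begin{itemize}
\item[(a)] $E^\lambda\otimes E^\lambda\subseteq V_{\alpha_\lambda}$ for some
integer $\alpha_\lambda$;
\item[(b)] $(e_i\otimes e_j)^*=e_j\otimes e_i$;
\item[(c)] $h\cdot(e_i\otimes e_j)=\sum_{i'}\rho^\lambda_{i'i}(h)\,
e_{i'}\otimes e_j$ for $h\in\cH$, where
$\rho^\lambda\colon\cH\to M_{d_\lambda}(A)$ is a representation which
specialises at $v=1$ to the action of $W$ on $E^\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a $W$-invariant scalar product on each $E^\lambda$, and identify
$x\otimes y$ with the map $(y,-)\,x$. Then
\[\Q[W]=\bigoplus_\lambda\End(E^\lambda)
=\bigoplus_\lambda E^\lambda\otimes E^\lambda,\]
with $g(x\otimes y)g'=gx\otimes g'^{-1}y$ for $g,g'\in W$. The
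anti-involution $g\mapsto g^{-1}$ takes adjoints, so it exchanges the two
factors. Each ideal $\cH^{\geq a}$ specialises to a two-sided ideal of
$\Q[W]$, hence to a sum of some of these summands. So $V_a$ is identified
with the sum of those which lie in the $a$-th ideal but not in the next one.
This gives the decomposition of $V$, together with (a) and (b).

By \eqref{coeff} and Schur's Lemma, $h_{(n)}$ preserves
$E^\lambda\otimes E^\lambda$ and acts on it as $h_{(n)}^\lambda\otimes1$ for
some $h_{(n)}^\lambda\in\End(E^\lambda)$. Fix $0\neq y\in E^\lambda$. The set
$\{x\in E^\lambda\mid x\otimes y\in V_\Z\}$ is a lattice of full rank, and by
\eqref{coeff} it is stable under all $h_{(n)}^\lambda$. Take a $\Z$-basis
$\{e_i\}$ of it, and let $\rho^\lambda(h)$ be the matrix of
$\sum_nv^nh_{(n)}^\lambda$. Then (c) holds.
\end{proof}

\section{The cell datum} \label{sec3}

Let $k$ be a commutative ring with a homomorphism $A\to k$, and let
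$\Lambda$ carry a partial order. Following \cite[Definition~1.1]{GrLe},
elements $C_{ij}^\lambda\in\cH_k$, for $\lambda\in\Lambda$ and
$i,j\in M(\lambda)=\{1,\ldots,d_\lambda\}$, define a \emph{cell datum}
$(\Lambda,M,C,*)$ if the following hold.
\begin{itemize}
\item[(C1)] They form a $k$-basis of $\cH_k$.
\item[(C2)] $(C_{ij}^\lambda)^*=C_{ji}^\lambda$.
\item[(C3)] For $h\in\cH_k$ there are scalars $r_h^\lambda(i',i)$, not
depending on $j$, such that
$hC_{ij}^\lambda-\sum_{i'}r^\lambda_h(i',i)\,C_{i'j}^\lambda$ lies in the
span of the basis elements with upper index $\mu\prec\lambda$.
\end{itemize}

Take any data with the properties listed in Proposition~\ref{tensor}, and
define
\[ C_{ij}^\lambda=r_\lambda\,e_i\otimes e_j\ \in V_\Z\subseteq\cH,\]
where $r_\lambda$ is the least positive rational number for which these
$d_\lambda^2$ elements all lie in $V_\Z$. Order $\Lambda$ by declaring that
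$\mu\prec\lambda$ if $\alpha_\mu>\alpha_\lambda$.

\begin{theorem} \label{main}
Assume {\bf (P4)} and {\bf (P15)}. Each $C_{ij}^\lambda$ is a $\Z$-linear
combination of elements $C_w$ with $\ba(w)=\alpha_\lambda$. If the $L$-bad
primes are units in $k$, then the images of the $C_{ij}^\lambda$ define a
cell datum for $\cH_k$. If {\bf (P1)} holds as well, then
$\alpha_\lambda=\ba_\lambda$ for all $\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{tensor}(a). By \S\ref{sub21},
$\rho^\lambda$ affords $E_v^\lambda$. Its entries lie in $A$, so the elements
$z_{ij}^\lambda$ of \eqref{schur} belong to $\cH$.

\medskip
{\em Step 1: (C1).} The $C_{ij}^\lambda$ form a $\Q$-basis of $V$. Fix
$\lambda$, and let $\pi_{i'i}\in\End(V)$ send $C_{ij}^\lambda$ to
$C_{i'j}^\lambda$ for every $j$ and kill the other basis vectors. By
\eqref{schur} and Proposition~\ref{tensor}(c), the element $z_{i'i}^\lambda$
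acts on $\gr\cH$ as $\bc_\lambda\pi_{i'i}$. Taking the coefficient of
$v^{-2\ba_\lambda}$ and using \eqref{coeff}, we find that
\begin{equation} \label{key}
f_\lambda\,\pi_{i'i}(V_\Z)\subseteq V_\Z.
\end{equation}
Let $m\in V_\Z$, and let $q\in\Q$ be the coefficient of $C_{ij}^\lambda$ in
$m$. By \eqref{key} and Proposition~\ref{tensor}(b),
\[ f_\lambda^2\,q\,C_{j'i'}^\lambda
=f_\lambda\pi_{j'j}\bigl((f_\lambda\pi_{i'i}\,m)^*\bigr)\in V_\Z
\qquad\text{for all }i',j'.\]
The choice of $r_\lambda$ now gives $f_\lambda^2q\in\Z$. So the integer
matrix expressing the $C_{ij}^\lambda$ in terms of the $C_w$ has an inverse
whose denominators involve only $L$-bad primes. It is therefore invertible
over $k$.

\medskip
{\em Step 2: (C2) and (C3).} Condition (C2) is
Proposition~\ref{tensor}(b). Part (c) of that proposition says that
\[ hC_{ij}^\lambda\equiv\sum_{i'}\rho_{i'i}^\lambda(h)\,C_{i'j}^\lambda
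\quad\bmod\cH^{\geq\alpha_\lambda+1}\qquad(h\in\cH).\]
The base change in Step~1 respects $\ba$-values. Hence
$k\otimes_A\cH^{\geq\alpha_\lambda+1}$ is spanned by the basis elements with
upper index $\mu\prec\lambda$, and (C3) follows.

\medskip
{\em Step 3: the value of $\alpha=\alpha_\lambda$.} The entries of
$\rho^\lambda(C_x)$ are rational combinations of structure constants
$h_{x,w,y}$ with $\ba(y)=\alpha$, so they lie in $v^{-\alpha}\Q[v]$. By
\S\ref{sub23}, the same is true for $\rho^\lambda(T_w)$. Thus
$\bc_\lambda=\sum_w\rho_{11}^\lambda(T_{w^{-1}})\rho_{11}^\lambda(T_w)$ lies
in $v^{-2\alpha}\Q[v]$, and $\ba_\lambda\leq\alpha$.

For the converse, let $\chi$ be the character of $\rho^\lambda$. The
representation $h\mapsto\rho^\lambda(h^*)^\tr$ specialises to the dual of
$E^\lambda$, which is isomorphic to $E^\lambda$. Hence
$\chi(T_{w^{-1}})=\chi(T_w)$. Put
\[ z=\sum_iz_{ii}^\lambda=\sum_{w\in W}\chi(T_w)\,T_w.\]
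By \eqref{schur} we have $\sum_w\chi(T_w)^2=\chi(z)=d_\lambda\bc_\lambda$.
Lowest terms cannot cancel in a sum of squares, so
$v^{\ba_\lambda}\chi(T_w)\in\Z[v]$ for all $w$. Again by \eqref{schur}, $z$
lies in the Wedderburn component of $\cH_K$ belonging to $E_v^\lambda$. That
component is contained in the ideal $K\otimes_A\cH^{\geq\alpha}$, because
$E_v^\lambda$ is a composition factor of this ideal. Consequently
\[ v^{\ba_\lambda}z\in\sum_{\ba(w)\geq\alpha}\Z[v]\,C_w.\]
Comparing coefficients of $T_1$ and using {\bf (P1)}, we get
$d_\lambda v^{\ba_\lambda}\in v^\alpha\Z[v]$. Hence $\ba_\lambda\geq\alpha$.
\end{proof}

Theorem~\ref{thmintro} is the case $L=l$; it needs only Steps~1 and~2. The
equality in Step~3 is due to Lusztig \cite[20.6]{Lu03}, and related arguments
appear in \cite[\S3]{Ge11}. We have included a proof because Lusztig's
uses~$J$.

\begin{remark} \label{natural}
The structure is natural in the following sense. The summands of $V$ are its
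isotypic components, and by Schur's Lemma the identification of each with
$E^\lambda\otimes E^\lambda$ is unique up to a scalar. Let $R$ be obtained
from $\Z$ by inverting the $L$-bad primes. A lattice in $E^\lambda$ which is
stable under all $h_{(n)}^\lambda$ is stable under all
$f_\lambda\epsilon_{ij}$, so its $R$-span is a rational multiple of
$\sum_iRe_i$. Therefore other choices can only replace the matrix
$C^\lambda=(C_{ij}^\lambda)$ by $uP^\tr C^\lambda P$, with $u\in R^\times$
and $P\in\operatorname{GL}_{d_\lambda}(R)$.
\end{remark}

\begin{remark} \label{noncryst}
Of the ring $\Z$ we have used only that it is a principal ideal domain inside
$\R$ whose field of fractions splits $W$. The proof thus applies to types
$H_3$ and $H_4$ over $\Z[(1+\sqrt5)/2]$, provided that the $f_\lambda$ are
units in $k$. Here $r_\lambda$ is a generator of the appropriate fractional
ideal, and the properties in \S\ref{sub24} hold by \cite{duC}. For $I_2(m)$
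the ring $\Z[2\cos(2\pi/m)]$ need not be principal, and we refer to
\cite{Ge09}.
\end{remark}

\section{An example and complements} \label{sec4}

\begin{example} \label{expb2}
Let $W$ be of type $B_2$, with $S=\{s,t\}$ and $L=l$. The spaces $V_0$ and
$V_4$ are spanned by $C_1$ and $C_{stst}$. The space $V_1$ is the sum of the
lines through $C_s-C_{sts}$ and $C_t-C_{tst}$ and of the summand belonging to
the two-dimensional module $E^\lambda$. For the latter we may take
\[ (C_{ij}^\lambda)=\begin{pmatrix}C_s+C_{sts}&2C_{st}\\
2C_{ts}&2(C_t+C_{tst})\end{pmatrix}.\]
Indeed, $*$ transposes this matrix, and in $\gr\cH$ both columns afford the
representation
\[ C_s\mapsto\begin{pmatrix}v+v^{-1}&2\\0&0\end{pmatrix},\qquad
C_t\mapsto\begin{pmatrix}0&0\\1&v+v^{-1}\end{pmatrix}.\]
Up to the sign of $e_2$, this is the basis of \cite[Example~4.3]{Ge07}. Here
$f_\lambda=2$ and $C_t=\frac12(C_t-C_{tst})+\frac14C_{22}^\lambda$, so the
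denominator $f_\lambda^2$ of Step~1 does occur.
\end{example}

Theorem~3.1 of \cite{Ge07} describes the basis by a formula in terms of $J$.
To show that our theorem contains this statement as well, we now assume all
of {\bf (P1)}--{\bf (P15)} and recall some facts from
\cite[Chaps.~18, 20]{Lu03}.

The ring $J$ has a $\Z$-basis $\{t_w\}$, with
$t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$, and an anti-involution
$t_w\mapsto t_{w^{-1}}$. There are signs $\hat n_w$, constant on right cells,
and a homomorphism $\phi\colon\cH\to A\otimes J$ such that, if
$\phi(h)=\sum_x b_xt_x$, then
\begin{equation} \label{phi}
h\cdot C_w=\sum_{x,z\in W}b_x\,\gamma_{x,w,z^{-1}}\,\hat n_w\hat n_z\,C_z
\qquad\text{in }\gr\cH;
\end{equation}
see \cite[18.10]{Lu03}. At $v=1$, the map $\phi$ gives an isomorphism
$\Q[W]\cong\Q\otimes J$. Let $\sigma^\lambda$ be a matrix representation of
$J$ corresponding to $E^\lambda$. The trace form
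$\tau=\sum_\lambda f_\lambda^{-1}\operatorname{trace}\sigma^\lambda$
satisfies $\tau(t_xt_{y^{-1}})=\delta_{xy}$ \cite[20.1, 20.11]{Lu03}.

\begin{proposition} \label{formula}
Suppose that each $\sigma^\lambda$ has integer entries. Let $B^\lambda$ be a
symmetric integer matrix whose determinant has only $L$-bad prime divisors
and which satisfies
$B^\lambda\sigma^\lambda(t_{w^{-1}})=\sigma^\lambda(t_w)^\tr B^\lambda$ for
all $w\in W$. Then, for a suitable choice of the data in
Proposition~\ref{tensor},
\[ \sum_{w\in W}\hat n_w\hat n_{w^{-1}}
\bigl(B^\lambda\sigma^\lambda(t_{w^{-1}})\bigr)_{ji}\,C_w
=g_\lambda\,C_{ij}^\lambda,\]
where $g_\lambda$ is an integer dividing $f_\lambda\det B^\lambda$. Hence the
elements on the left, which are those of \cite[Theorem~3.1]{Ge07}, define a
cell datum whenever the $L$-bad primes are units in $k$.
\end{proposition}

\begin{proof}
Identify $V_\Z$ with $J$ by $C_w\mapsto\hat n_w\hat n_{w^{-1}}t_w$. Then $*$
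becomes the anti-involution of $J$. If $\gamma_{x,w,z^{-1}}\neq0$, then $w$
and $z$ lie in the same left cell by {\bf (P8)} of \cite[14.2]{Lu03}, and so
$\hat n_{w^{-1}}=\hat n_{z^{-1}}$. Thus \eqref{phi} says that $h$ acts as
left multiplication by $\phi(h)$.

Let $\{e_i\}$ be the standard basis of $E^\lambda=\Q^{d_\lambda}$. Let
$e_i\otimes e_j$ be the element of $\Q\otimes J$ which $\sigma^\lambda$ sends
to $f_\lambda\epsilon_{ij}B^\lambda$ and which the other $\sigma^\mu$ kill.
Then Proposition~\ref{tensor}(c) holds with
$\rho^\lambda=\sigma^\lambda\circ\phi$. Part (b) holds because $*$ acts on
matrices by $X\mapsto(B^\lambda)^{-1}X^\tr B^\lambda$. Part (a) holds because
the summands are the isotypic components of $V$. Moreover,
\[ e_i\otimes e_j=\sum_{w\in W}\tau\bigl((e_i\otimes e_j)\,t_{w^{-1}}\bigr)\,t_w
=\sum_{w\in W}\bigl(B^\lambda\sigma^\lambda(t_{w^{-1}})\bigr)_{ji}\,t_w.\]
This is the stated formula with $g_\lambda=r_\lambda^{-1}$, which is an
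integer since the right hand side lies in $J$. Finally, the matrices
$\sigma^\lambda(C_{ij}^\lambda)=g_\lambda^{-1}f_\lambda\epsilon_{ij}B^\lambda$
are integral. So $g_\lambda$ divides every entry of $f_\lambda B^\lambda$,
and hence divides $f_\lambda\det B^\lambda$.
\end{proof}

\begin{remark} \label{necessary}
Suppose that $\Q\otimes\cH$ has a cell datum, with anti-involution $*$, in
which $C_{ij}^\lambda\in V_{\alpha_\lambda}$ for certain integers
$\alpha_\lambda$ and $\Lambda$ is ordered as in Section~\ref{sec3}. Then each
$\Q\otimes\cH^{\geq a}$ is a two-sided ideal, which is {\bf (P4)}. On the
graded bimodule, the left action affects only the index $i$ and the right
action only the index $j$. As the $C_{ij}^\lambda$ form a basis of $V$, the
two actions still commute when $v$ is replaced by $v'$ in one of them, which
is {\bf (P15)}. So these two properties are necessary as well as sufficient
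for a cellular basis of this kind.
\end{remark}

\end{document}
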